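\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{defi}{Definition}[section]}
{\theoremstyle{plain}\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\bar\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum disk with cosmological constant beyond the $c=1$ barrier:\\ three perspectives and their agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the central charge of Liouville theory lies in $(1,25)$, the coupling constant $\gamma$ and the KPZ exponents are complex, there is no area measure, and finite random maps are expected to be branched polymers. We show that a cosmological constant can nevertheless be switched on, with positive weights, in this whole range. The process of CLE$_4$ loop lengths on the supercritical quantum disk of Ang and Gwynne has exactly one non-trivial multiplicative deformation up to scaling, and we compute its partition function. Its one-point function gives the Liouville reflection coefficient at complex $\gamma$, and its three-point amplitude gives the DOZZ formula on the plane of charge neutrality. The same process is the continuum limit of a model of planar maps with local positive weights. The generating function of this model continues through infinitely many turning points, remains positive, and scales with the complex KPZ exponent.
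\end{abstract}

\noindent\textbf{Keywords and phrases:} Liouville Quantum Gravity, $c=1$ barrier, random planar maps, Conformal Loop Ensemble.

\noindent\textbf{Mathematics Subject Classification.} 60D05, 60J80, 81T40, 05A16.

\section{Introduction}
\subsection{Motivation and background}

The random surfaces of Polyakov \cite{Pol81} depend on one parameter, the central charge $c_L=1+6Q^2$ of the Liouville field, where $Q=\frac\gamma2+\frac2\gamma$. They are coupled to matter of central charge $26-c_L$. For $c_L>25$ they have three descriptions. The first is the path integral, constructed in \cite{DKRV16,HRV18}, whose structure constants are given by the DOZZ formula \cite{KRV20}. The second consists of the quantum surfaces of Duplantier, Miller and Sheffield \cite{DMS14}, which split into independent pieces along SLE curves. For the disk, Cercl\'e \cite{Cer21} proved that these two coincide. The third is the continuum limit of random planar maps.

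The range $1<c_L<25$, which contains strings in two, three or four dimensions, lies beyond the so-called \emph{$c=1$ barrier}. There the three descriptions seem to disagree.

On the side of the path integral, the exact formulas continue to complex $\gamma$ of modulus $2$, and they still depend on a \emph{cosmological constant} $\mu$. On the geometric side, quantum surfaces make sense for $Q<2$ \cite{GHPR20}. Starting from the critical unit boundary length disk, Ang and Gwynne \cite{AG23b} built a supercritical disk which splits into independent pieces along a CLE$_4$. But this disk has no cosmological constant, and Bhatia, Gwynne and Sung \cite{BGS24} proved that there is no area measure to which one could be coupled. On the discrete side, the exponents of Knizhnik, Polyakov and Zamolodchikov \cite{KPZ88} are complex, and large finite maps are expected to be trees \cite{Dav97}. This last prediction is proved in \cite{BGS24} for one family of maps.

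We show that the three descriptions can be reconciled for every $c_L\in(1,25)$, at the level of loop lengths and their amplitudes. Two features of the subcritical theory have to be given up. The weight that replaces $e^{-\mu\,\mathrm{Area}}$ is positive, but it can exceed $1$. The maps are allowed to be infinite, so that their partition function lies on a distant sheet of the generating function of finite maps.

Several earlier ideas are used. Carpentier and Le Doussal \cite{CL01} viewed the Liouville potential as a travelling wave. Our weight is the analogue of a KPP wave below the minimal speed, which oscillates around the unstable state. The corresponding non-oscillating fixed points for $O(n)$ loop lengths appear in \cite{CCM20,ADH24}. Takayanagi \cite{Tak04} argued that a Lorentz boost of the $c=1$ matrix model describes Liouville theory with real $\gamma$ coupled to a time-like linear dilaton. Theorem~\ref{thm:amp} can be read as a Euclidean counterpart, in which the boost is the rotation of fields of \cite{AG23b}. For maps we use the nested loop approach of \cite{BBG12} and adapt the gluing of two cuts by which Kostov solved the six-vertex model \cite{Kos00}. Families of solutions with many turning points were observed by Eynard and Kristjansen \cite{EK96} in their study of the $O(n)$ model with $|n|>2$.

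\subsection{Statement of the equivalence and strategy of proof}

Throughout the article $Q\in(0,2)$ is fixed and
\begin{equation}\label{eq:param}
Q'=\sqrt{4-Q^2},\quad \gamma=Q+iQ',\quad a=\frac{\pi Q'}{Q},\quad q=e^a,\quad
\beta=\frac{2}{\gamma Q}=\frac12-\frac{ia}{2\pi},\quad N=\beta^\beta\bb^{\bb}>0 .
\end{equation}

In the first perspective we start from the disk of Ang and Gwynne with boundary length $\ell$. Its nested loops are indexed by finite words $u$ of positive integers, siblings being ranked by decreasing outer length. A loop has an outer length $x_u$, a sign $\eta_u=\pm1$ and an inner length $\ell_u=q^{\eta_u}x_u$. Its height $h_u$ is the sum of the signs of $u$ and of its ancestors. These variables form a branching process, whose law $\P_\ell$ is recalled in Subsection~\ref{sec:prob}.

When an area exists, $W(\ell)=\E_\ell[e^{-\mu\,\mathrm{Area}}]$ satisfies $W(\ell)=\E_\ell\prod_iW(\ell_i)$, where $i$ runs over the outermost loops. We take this equation as the definition of a cosmological constant. Since there are infinitely many small loops, we allow the product to be regularized.

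\begin{defi}\label{def:weight}
A \emph{cosmological weight} is a continuous function $W:(0,\infty)\to(0,\infty)$ with $W(0+)=1$ such that
\begin{equation}\label{eq:fixed}
W(\ell)=\lim_{\delta\to0}\E_\ell\prod_iW^\delta(\ell_i)\qquad\text{for all }\ell>0,
\end{equation}
for some positive Borel functions $W^\delta$ which equal $W$ on $[\delta,\infty)$, equal $1$ near $0$, and satisfy $\sup_{(0,\delta)}|W^\delta-1|\to0$.
\end{defi}

\begin{theorem}[Existence and uniqueness of the cosmological constant]\label{thm:weight}
The cosmological weights are the constant $1$ and the functions $\ell\mapsto W(\lambda\ell)$, $\lambda>0$, where
\begin{equation}\label{eq:mellin}
\int_0^\infty W(\ell)\,\ell^{s-1}d\ell=\frac{\Gamma(1+\beta s)\,\Gamma(1+\bb s)}{s\,N^s},\qquad s>0 .
\end{equation}
One has $W(\ell)\sim Q^{-1}\sqrt{2\pi\ell}\,e^{-\ell}$ as $\ell\to\infty$, and as $\ell\to0$
\begin{equation}\label{eq:small}
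W(\ell)=1-2\Re\big[\Gamma(1-\tfrac{\gamma^2}4)(N\ell)^{\gamma Q/2}\big]+o(\ell^{Q^2/2}).
\end{equation}
The law of $(x_i,\eta_i)_i$ weighted by $\prod_iW^\delta(\ell_i)$ converges as $\delta\to0$, and the limit does not depend on the regularization.
\end{theorem}

From now on $W$ is the function \eqref{eq:mellin}. We write $\P^W_\ell$ for the law of the branching process with these limiting offspring laws, and call it the \emph{disk with cosmological constant}.

The second perspective is the path integral. The field $\Phi$ of the disk comes with a companion $\Phi'$ of background charge $Q'$, which plays the role of matter. For $\alpha'=Q'-i(Q-\alpha)$ the vertex operator $e^{\alpha\Phi+\alpha'\Phi'}$ has conformal weight one. Without cosmological constant, the path integral gives it an explicit one-point function $U_{\alpha,\alpha'}(\ell,h)$, see \eqref{eq:U}. We define its one-point function with cosmological constant by
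\begin{equation}\label{eq:H}
H_\alpha(\ell)=\lim_{n\to\infty}W(\ell)\,\E^W_\ell\sum_{|u|=n}\frac{U_{\alpha,\alpha'}(\ell_u,h_u)}{W(\ell_u)} .
\end{equation}
In the $n$th term the weight is switched off inside the $n$th loop around the insertion. Gluing three such disks to a pair of pants gives an amplitude $\mathcal A(\alpha_1,\alpha_2,\alpha_3)$ on the sphere, see \eqref{eq:A}. Let $R$ and $C^{\mathrm{DOZZ}}$ be the reflection coefficient and the structure constant of Liouville theory at the complex value $\gamma$, with $\mu$ given by
\begin{equation}\label{eq:mu}
\pi\mu\,l(\tfrac{\gamma^2}{4})=N^{\gamma Q/2},\qquad l(x)=\Gamma(x)/\Gamma(1-x).
\end{equation}

\begin{theorem}[Agreement with Liouville theory]\label{thm:amp}
For $\alpha\in(\frac34Q,Q)$ the limit \eqref{eq:H} exists, and as $\ell\to0$
\[
H_\alpha(\ell)=U_{\alpha,\alpha'}(\ell,0)+R(\alpha)\,U_{2Q-\alpha,\alpha'}(\ell,0)+O(\ell^{2+Q^2/4}).
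\]
The amplitude $\mathcal A$ extends meromorphically to $\mathbb C^3$. On the plane $\alpha_1'+\alpha_2'+\alpha_3'=2Q'$, where the matter charges are neutral,
\[
\mathcal A(\alpha_1,\alpha_2,\alpha_3)=\frac{2\pi^2}{Q}\,C^{\mathrm{DOZZ}}(\alpha_1,\alpha_2,\alpha_3).
\]
\end{theorem}

The third perspective is discrete. Consider rooted planar maps with a root face of degree $k$, whose other faces are triangles. Decorate them with disjoint signed loops of the dual map which visit every triangle and avoid the root face. Each triangle has one uncrossed edge. A loop of sign $\eta$ with $j$ such edges on its outer side and $j'$ on its inner side receives the weight $g^{j+j'}q^{\eta(4+j'-j)/2}$. By Euler's formula the total weight is
\[
g^{\#\mathrm{triangles}}\exp\Big(\frac a2\sum_vh(v)\,(4-\deg v)\Big).
\]
Here $h(v)$ is the sum of the signs of the loops around the vertex $v$, and $\deg v$ counts crossed edges only. This is a six-vertex height function coupled to the curvature, that is, a discrete linear dilaton.

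Let $Z_k[w]$ be the generating function of planar maps with root face of degree $k$ and weight $w_j$ per inner face of degree $j$, with $Z_0=1$. Cutting along the outermost loops shows that the generating functions $F_k$ of the model satisfy
\begin{equation}\label{eq:gasket}
F_k=Z_k[w],\qquad w_j=\sum_{\eta=\pm1}\sum_{j'\ge0}\binom{j+j'-1}{j'}g^{j+j'}q^{\eta(4+j'-j)/2}F_{j'} .
\end{equation}
Every finite positive solution $F$ of \eqref{eq:gasket} defines a random decorated map, which may be infinite. Sample a map with face weights $w_j$. In each inner face insert a ring of triangles, chosen with probability proportional to its contribution to $w_j$. Then repeat inside each ring. A given finite decorated map is obtained with probability equal to its weight divided by $F_k$.

\begin{theorem}[Continuum limit of planar maps]\label{thm:maps}
There is a real-analytic curve $T\mapsto(g(T),F(T))$, $T\in(0,\infty)$, of positive solutions of \eqref{eq:gasket}. For small $T$, $F_k(T)$ is the generating function of finite maps at $g(T)$. There are also $b(T)>0$ and a mesh $\eps=\eps(T)\sim Ce^{-2\pi T/Q^2}$ such that the following holds as $T\to\infty$.
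\begin{enumerate}
\item[(i)] With $g_*=q^{3/2}(1+q)^{-2}\sqrt{a/(q^2-1)}$ and a complex constant $c_*\neq0$,
\[
g(T)=g_*+\log\tfrac1\eps\,\big(\Re[c_*\eps^{\gamma Q/2}]+o(\eps^{Q^2/2})\big).
\]
The function $g$ has infinitely many turning points. Its successive critical values $g_n$ satisfy $(g_{n+1}-g_*)/(g_n-g_*)\to-e^{-\pi Q/Q'}$.
\item[(ii)] If $k\eps\to\ell\in(0,\infty)$, then $\frac{2\pi}{T}k^2b^{-k-2}F_k(T)\to W(\ell)$.
\item[(iii)] If $k\eps\to\ell\in(0,\infty)$, the heights of the loops of the random map and their lengths multiplied by $\eps$ converge to $\P^W_\ell$ in finite-dimensional distributions.
\end{enumerate}
\end{theorem}

Lengths scale like $e^{2\Phi/Q}$ and the formal area like $e^{\gamma\Phi}$, so $\gamma Q/2$ is the exponent predicted by KPZ. By (i) there are infinitely many positive solutions at $g=g_*$, and the continuum limit can be taken along them.

Let us say what is not proved. The law $\P^W_\ell$ describes the lengths, heights and nesting of the loops. For $c_L>19$ it has a density with respect to the disk of Ang and Gwynne on any finite number of generations (Proposition~\ref{prop:props}). We do not construct a limiting field in a conformal embedding, and we prove nothing about distances. The DOZZ formula is recovered only on the plane of charge neutrality.

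Section~\ref{sec:setting} collects the tools. In Section~\ref{sec:cont} we turn the non-linear equation \eqref{eq:fixed} into the renewal equation of a symmetric random walk killed on a half-line. This gives positivity and uniqueness, and the Wiener--Hopf factors give the Gamma functions. In Section~\ref{sec:maps} we solve \eqref{eq:gasket} with the Poisson kernel of an annulus and let its modulus tend to infinity.

\section{General setting and definitions}\label{sec:setting}
\subsection{Analytic background}

\subsubsection{Gamma functions and kernels}
We use freely that $\beta+\bb=1$, $\beta\bb=Q^{-2}$, $\bb/\beta=\gamma^2/4$ and $\Re(1/\beta)=Q^2/2$. Powers of $\beta$ and $\bb$ are principal. Since $|\arg\beta|<\pi/2$, Stirling's formula gives, for fixed $u,v$ and $s\to\infty$ in any right half-plane,
\begin{equation}\label{eq:stirling}
\Gamma(\beta s+u)\Gamma(\bb s+v)=\sqrt{2\pi}\,Q\,\beta^u\bb^v\,N^s\,\Gamma(s+u+v-\tfrac12)\,\big(1+O(1/s)\big).
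\end{equation}
The function $G(x)=\sqrt x\,e^{-x}$ has Mellin transform $\Gamma(\frac12+s)$ and satisfies
\begin{equation}\label{eq:GG}
\int_0^\infty G(xe^t)G(xe^{t'})\frac{dx}x=\frac1{2\cosh\frac{t-t'}2},\qquad
\int_0^\infty G(\ell e^t)G(xe^t)\,dt=\frac{\sqrt{\ell x}\,e^{-\ell-x}}{\ell+x}.
\end{equation}
For real $r$ let
\[
k_r(t)=\frac1{4\pi}\sum_\pm\frac{e^{\pm2\pi ir}}{\cosh\frac{t\mp a}2}.
\]
Then $k_0$ is a symmetric probability density. We denote by $(\mathsf S_n)$ the random walk with this step density, which is recurrent. For $|\Re s|<\frac12$ the transform $\hat k_r(s)=\int k_r(t)e^{-st}dt$ equals $\cosh(as-2\pi ir)/\cos\pi s$. Therefore
\begin{equation}\label{eq:symbol}
1-\hat k_r(s)=-\frac{2\sin\pi(\beta s-r)\,\sin\pi(\bb s+r)}{\cos\pi s}.
\end{equation}

\subsubsection{The exact formulas of Liouville theory}
We follow the conventions of \cite{KRV20}. With $\bar\alpha=\alpha_1+\alpha_2+\alpha_3$,
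\begin{align*}
R(\alpha)&=-\big(\pi\mu\,l(\tfrac{\gamma^2}4)\big)^{\frac{2(Q-\alpha)}\gamma}\,
\frac{\Gamma(-\frac\gamma2(Q-\alpha))\,\Gamma(-\frac2\gamma(Q-\alpha))}{\Gamma(\frac\gamma2(Q-\alpha))\,\Gamma(\frac2\gamma(Q-\alpha))},\\
C^{\mathrm{DOZZ}}&=\Big(\pi\mu\,l(\tfrac{\gamma^2}4)(\tfrac\gamma2)^{2-\frac{\gamma^2}2}\Big)^{\frac{2Q-\bar\alpha}\gamma}
\frac{\Upsilon'(0)}{\Upsilon(\frac{\bar\alpha}2-Q)}\prod_{j=1}^3\frac{\Upsilon(\alpha_j)}{\Upsilon(\frac{\bar\alpha}2-\alpha_j)} .
\end{align*}
Powers of $\pi\mu\,l(\gamma^2/4)$ are read as powers of $N$ through \eqref{eq:mu}. The function $\Upsilon=\Upsilon_{\gamma/2}$ is defined whenever $\Re\gamma>0$. We only need the relations
\[
\Upsilon(Q-z)=\Upsilon(z),\qquad \Upsilon(z+\tfrac\gamma2)=l(\tfrac{\gamma z}2)(\tfrac\gamma2)^{1-\gamma z}\Upsilon(z).
\]
They give $\Upsilon'(0)=\Upsilon(\frac\gamma2)$ and, with $r_j=1-\alpha_j/Q$,
\begin{equation}\label{eq:dozz}
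C^{\mathrm{DOZZ}}=N^{-1/\beta}\Big(\frac2\gamma\Big)^3\prod_{j=1}^3\frac{\Gamma(1-r_j/\beta)}{\Gamma(r_j/\beta)}
\qquad\text{when }\bar\alpha=2Q+\gamma .
\end{equation}

\subsection{Probabilistic background: loop lengths and Boltzmann maps}\label{sec:prob}

\subsubsection{The supercritical disk}
Let $\Phi_2$ be the field of a critical quantum disk with boundary length $\ell$, and let $\Psi$ be an independent zero boundary Gaussian Free Field. Set
\begin{equation}\label{eq:rotation}
\Phi=\tfrac12(Q\Phi_2+Q'\Psi),\qquad \Phi'=\tfrac12(Q'\Phi_2-Q\Psi).
\end{equation}
The disk of \cite{AG23b} is described by $\Phi$. Its loops form the nested CLE$_4$ of level lines of $\Psi$, which has boundary value $\pi h_u$ inside the loop $u$. The length $\ell_u$ is $q^{h_u}$ times the critical length of this loop for $\Phi_2$.

By \cite[Theorems 1.1 and 1.2]{AG23a} and \cite{AG23b}, the law $\P_\ell$ is as follows. Let $\zeta$ be the centered stable process with L\'evy measure $C_0x^{-5/2}dx$ on $(0,\infty)$, where $C_0=\Gamma(\frac52)/\pi$. Let $\tau_\ell$ be its hitting time of $-\ell$. The $x_i$ are the jumps of $\zeta$ before $\tau_\ell$, under the law weighted by $1/\tau_\ell$. The signs are independent and uniform. Given the first generation, the interiors of the loops are independent with laws $\P_{\ell_i}$.

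For a positive Borel function $V$ with $\int_0^1|V-1|x^{-5/2}dx<\infty$, define
\[
\psi_V(y)=C_0\int_0^\infty\big(V(x)e^{-yx}-1+yx\big)x^{-5/2}dx\in(-\infty,\infty],\qquad y\in\R .
\]
This function is convex, lower semicontinuous, and tends to $+\infty$ at $\pm\infty$. It is finite and continuous on $[y,\infty)$ as soon as it is finite at $y$. For $V=1$ and $y\ge0$ it equals $y^{3/2}$.

\begin{lemma}[Multiplicative functionals]\label{lem:levy}
If $\E_\ell\prod_iV(x_i)$ is finite for some $\ell$, then $\psi_V$ has a zero. If $\psi_V$ has a zero, let $\rho_V$ equal $\psi_V$ to the right of its largest zero and $0$ elsewhere. Then for all $\ell>0$
\[
\E_\ell\prod_iV(x_i)=\frac{\ell^{5/2}}{\Gamma(5/2)}\int_\R e^{-\ell y}\rho_V(y)\,dy .
\]
\end{lemma}

\begin{proof}
Let $M_t$ be the product of $V$ over the jumps before time $t$, so that $\E[M_te^{-y\zeta_t}]=e^{t\psi_V(y)}$. Let $e_\ell(u)=\E[M_{\tau_\ell}e^{-u\tau_\ell}]$. Then $\E[M_{\tau_\ell}/\tau_\ell]=\int_0^\infty e_\ell(u)du$.

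Suppose this integral is finite and let $u>0$. By the strong Markov property $e_\ell(u)=e^{-\ell y}$ for some real $y$ and all $\ell$. The Markov property at time $1$ gives $\E[M_1e^{-u-y\zeta_1};\tau_\ell>1]\le1$. Letting $\ell\to\infty$ we get $\psi_V(y)\le u$. Hence $\min\psi_V\le0$ and $\psi_V$ has a zero.

Now let $y$ be larger than the largest zero. Under the change of measure $M_te^{-y\zeta_t-t\psi_V(y)}$, the process $\zeta$ is a L\'evy process with mean $-\psi_V'(y)<0$. It therefore hits $-\ell$, and $e_\ell(\psi_V(y))=e^{-\ell y}$. Substituting $u=\psi_V(y)$ and integrating by parts gives $\E[M_{\tau_\ell}/\tau_\ell]=\ell\int e^{-\ell y}\rho_V(y)dy$. We divide by the same quantity for $V=1$.
\end{proof}

\subsubsection{Boltzmann maps}
Let $w_j>0$ and $\Omega(X)=\sum_{j\ge1}w_jX^{j-1}$. To an interval with midpoint $S$ and half-length $d$ we attach the average
\[
\av{f}=\frac1\pi\int_0^\pi f\,d\phi,\qquad X=S+d\cos\phi .
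\]
Consider the system
\begin{equation}\label{eq:system}
S=\av{\Omega(X)},\qquad \frac{d^2}4=v+\frac12\av{(X-S)\Omega(X)} .
\end{equation}
Its right-hand sides are power series in $(S,d^2)$ with non-negative coefficients. We use the following facts from \cite[Section 6]{BBG12}, where $d^2/4$ is called $R$ and $v$ is a weight per vertex.

Assume that \eqref{eq:system} has a non-negative solution for $v=1$. For $v\in(0,1]$ it then has a smallest one $(S_v,d_v)$. Both $S_v$ and $d_v^2$ are power series in $v$ and $w$ with non-negative coefficients, and
\begin{equation}\label{eq:pointed}
Z_k[w]=\int_0^1\av{X^k}_v\,dv ,
\end{equation}
where $\av{\cdot}_v$ refers to $(S_v,d_v)$. Moreover the $Z_k[w]$ are the moments of a measure $\nu$ with bounded density on $[S_1-d_1,S_1+d_1]$, which satisfies on this interval
\begin{equation}\label{eq:saddle}
2\,\mathrm{p.v.}\!\int\frac{\nu(dX')}{X-X'}=X-\Omega(X).
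\end{equation}
This last statement is known as the one-cut lemma. We need a converse.

\begin{lemma}[Identification of a solution]\label{lem:onecut}
Let $\nu$ be a probability measure with bounded density on $[S-d,S+d]$ which satisfies \eqref{eq:saddle}, for a function $\Omega$ analytic near this interval. Then \eqref{eq:system} holds with $v=1$.

Suppose also that $S\ge0$, that $\Omega=\sum w_jX^{j-1}$ with $w_j>0$ and radius of convergence larger than $S+d$, and that the density is at least $c\sqrt{S+d-X}$ near the right end, with $c>0$. Then
\begin{equation}\label{eq:stable}
\av{\Omega'(X)(1+\cos\phi)}<1,
\end{equation}
$(S,d)$ is the smallest solution, and the moments of $\nu$ are the $Z_k[w]$.
\end{lemma}

\begin{proof}
Write $X-\Omega(X)=\sum_{n\ge0}c_n\cos n\phi$. The equation \eqref{eq:saddle} has a bounded solution only if $c_0=0$. This solution is then unique, with density $\frac1{2\pi}\sum c_n\sin n\phi$ and mass $c_1d/4$. The conditions $c_0=0$ and $c_1d=4$ are \eqref{eq:system}.

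Since $\av{(1+\cos\phi)\sin n\phi/\sin\phi}=1$ for $n\ge1$, we have $1-\av{\Omega'(1+\cos\phi)}=d^{-1}\sum nc_n$. This is positive by the assumption on the density. The Jacobian of the right-hand side of \eqref{eq:system} in the variables $(S,d^2/4)$ is a non-negative matrix $J$ with eigenvalues $\av{\Omega'(1\pm\cos\phi)}$, so its spectral radius is less than $1$. The difference $D\ge0$ between our solution and the smallest one satisfies $D\le JD$, because the entries of the Jacobian are increasing. Hence $D=0$. The last claim follows from the uniqueness of the bounded solution of \eqref{eq:saddle}.
\end{proof}

\section{The two perspectives in the continuum}\label{sec:cont}

\subsection{The disk with cosmological constant in the CLE approach}

We first compute the ladder heights of the walk $(\mathsf S_n)$. Let $0=\mathsf H_0<\mathsf H_1<\cdots$ be its successive record values, and set $A=\sqrt{2\pi}/Q$.

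\begin{lemma}[Wiener--Hopf factor]\label{lem:WH}
For $\Re s\ge0$,
\[
1-\E e^{-s\mathsf H_1}=\chi(s):=\frac{A\,s\,N^s\,\Gamma(\frac12+s)}{\Gamma(1+\beta s)\Gamma(1+\bb s)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:symbol} and the reflection formula, $\chi(s)\chi(-s)=1-\hat k_0(s)$. On the imaginary axis $1-\E e^{-s\mathsf H_1}$ satisfies the same identity, and $\mathsf H_1$ has a density and a finite mean \cite[XVIII.3 and XVIII.5]{Fel71}. The ratio $\omega$ of the two functions is thus holomorphic in $\Re s>0$, and continuous without zeros up to the boundary. It tends to $1$ at infinity by \eqref{eq:stirling}. The relation $\omega(s)=1/\omega(-s)$ extends it to a bounded entire function, so $\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
\emph{Step 1: a linear equation.} In the first two steps $W$ is an arbitrary cosmological weight. Put $V(x)=\frac12(W(qx)+W(x/q))$ and define $V^\delta$ from $W^\delta$ in the same way. Averaging over the signs gives $\E_\ell\prod W^\delta(\ell_i)=\E_\ell\prod V^\delta(x_i)$.

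By Lemma~\ref{lem:levy}, $\rho^\delta=\rho_{V^\delta}$ is defined for small $\delta$. These functions are non-negative, non-decreasing and convex, and their Laplace transforms converge at every $\ell>0$. In particular $\rho^\delta(y)\le C_\ell e^{\ell y}$ for every $\ell$. By Helly's theorem and the injectivity of the Laplace transform, they converge to a convex function $\rho$ with
\begin{equation}\label{eq:Wrho}
W(\ell)=\frac{\ell^{5/2}}{\Gamma(5/2)}\int_\R e^{-\ell y}\rho(y)\,dy .
\end{equation}
Let $\lambda=\inf\{\rho>0\}$. On compact subsets of $(\lambda,\infty)$ we eventually have $\rho^\delta=\psi_{V^\delta}$. Therefore
\begin{equation}\label{eq:rho2}
\rho''(y)=C_0\int_0^\infty V(x)\,x^{-1/2}e^{-yx}dx<\infty,\qquad y>\lambda .
\end{equation}
If $\lambda<0$, then $W$ grows exponentially by \eqref{eq:Wrho}, and \eqref{eq:rho2} fails for negative $y$. So $\lambda\ge0$.

Write the measure $\rho''/\Gamma(\frac52)$ as $A_0\delta_\lambda+y^{-1/2}f(\log y)\,dy$, where $f=0$ to the left of $\log\lambda$. Equations \eqref{eq:Wrho} and \eqref{eq:rho2} become
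\begin{equation}\label{eq:pair}
W(\ell)=A_0\sqrt\ell\,e^{-\lambda\ell}+\int G(\ell e^t)f(t)\,dt,\qquad
f(t)=\frac1\pi\int_0^\infty G(xe^t)V(x)\frac{dx}x\quad(t>\log\lambda).
\end{equation}

\emph{Step 2: uniqueness.} Suppose $\lambda=0$. By \eqref{eq:GG} and \eqref{eq:pair}, $f=k_0*f+cA_0e^{-t/2}$ on $\R$, with $c>0$. A non-negative continuous superharmonic function of a recurrent walk is constant. Hence $A_0=0$ and $W$ is constant, equal to $1$.

If $\lambda>0$ we may assume $\lambda=1$ by scaling. Then $W$ is bounded, so $f$ is bounded, and \eqref{eq:pair} gives
\begin{equation}\label{eq:renewal}
f=A_0k_0+k_0*f\quad\text{on }(0,\infty),\qquad f=0\quad\text{on }(-\infty,0).
\end{equation}
The walk leaves $(0,\infty)$ almost surely, so iterating shows that \eqref{eq:renewal} has at most one bounded solution. It is $A_0$ times the occupation density of the walk started at $0$ and killed on $(-\infty,0)$. By the duality lemma \cite[XII.2]{Fel71}, $f(t)dt=A_0\sum_{n\ge1}\P(\mathsf H_n\in dt)$. Thus
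\begin{equation}\label{eq:ladder}
W(\ell)=A_0\sum_{n\ge0}\E\,G(\ell e^{\mathsf H_n}),
\end{equation}
and $A_0$ is determined by $W(0+)=1$.

\emph{Step 3: the explicit solution.} Define $W$ by \eqref{eq:ladder} with $A_0=A$. It is positive and continuous, and the term $n=0$ gives its behavior at infinity. Its Mellin transform is $A\Gamma(\frac12+s)/\chi(s)$, which is \eqref{eq:mellin}. By \eqref{eq:stirling} this transform decays exponentially in vertical strips. We may therefore move the contour of the inverse transform past the poles $0$, $-1/\beta$ and $-1/\bb$. This gives \eqref{eq:small}, and in particular $W(0+)=1$.

Define $\psi$ on $(0,\infty)$ by $\psi(1)=0$ and $\psi'(1)=\Gamma(\frac52)A$, with $\psi''$ equal to the integral in \eqref{eq:rho2}. Reading Steps 1 and 2 backwards, we see that \eqref{eq:Wrho} holds with $\rho=\psi\mathbf 1_{[1,\infty)}$.

\emph{Step 4: regularization.} For $c=(c_1,c_2)$ let $W^\delta$ be equal to $1$, $1+c_1$, $1+c_2$ and $W$ on $(0,\frac\delta4)$, $[\frac\delta4,\frac\delta2)$, $[\frac\delta2,\delta)$ and $[\delta,\infty)$ respectively. Let $E_c=\psi_{V^\delta}-\psi$. Since $W(0+)=1$,
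\begin{equation}\label{eq:E2}
\sup_{y>0}|E_c''(y)|\le C\delta^{1/2}\big(|c|+o(1)\big).
\end{equation}
Take first $c=0$. At $y=1/\delta$ both $\psi$ and $\psi_{V^\delta}$ are asymptotic to $y^{3/2}$, and their derivatives to $\frac32y^{1/2}$. For $\psi$ this holds because $\psi''(y)\sim\frac34y^{-1/2}$, and for $\psi_{V^\delta}$ by dominated convergence. Integrating \eqref{eq:E2} down to $y=1$ gives $E_0(1)=o(\delta^{-3/2})$ and $E_0'(1)=o(\delta^{-1/2})$.

The map $c\mapsto(\delta^{3/2}E_c(1),\delta^{1/2}E_c'(1))$ is affine. Its linear part converges to a matrix whose rows are non-zero multiples of $(2^{3/2},1)$ and $(2^{1/2},1)$, which is invertible. We can thus choose $c=o(1)$ such that $E_c(1)=E_c'(1)=0$. The largest zero of $\psi_{V^\delta}$ is then $1$, and $|E_c(y)|\le o(1)(y-1)^2$. Lemma~\ref{lem:levy} gives \eqref{eq:fixed}.

\emph{Step 5: convergence of the weighted laws.} Call \emph{test function} a continuous $\varphi:[0,\infty]\times\{\pm1\}\to[0,1)$ that vanishes near $0$. Set
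\[
D_\varphi(y)=\frac{C_0}2\sum_\pm\int_0^\infty\varphi(x,\pm1)\,W(q^{\pm1}x)\,e^{-yx}x^{-5/2}dx .
\]
Take any regularization and $\delta$ small. Inserting $\prod_i(1-\varphi(x_i,\eta_i))$ replaces $\psi_{V^\delta}$ by $\psi_{V^\delta}-D_\varphi$. Since $D_\varphi$ is non-negative and non-increasing, it replaces $\rho^\delta$ by $(\rho^\delta-D_\varphi)_+$. By Step 1 the Laplace functionals of the weighted laws converge to
\begin{equation}\label{eq:laplace}
\E^W_\ell\prod_i\big(1-\varphi(x_i,\eta_i)\big)=\frac{\int_1^\infty e^{-\ell y}\,(\rho-D_\varphi)_+\,dy}{\int_1^\infty e^{-\ell y}\,\rho\,dy}.
\end{equation}
The right-hand side tends to $1$ when $\varphi$ is replaced by $t\varphi$ and $t\to0$. Hence the point processes converge in law.
\end{proof}

\begin{prop}[First properties]\label{prop:props}
Under $\P_\ell^W$ the following holds.
\begin{enumerate}
\item[(i)] The first two factorial moment measures of $(x_i,\eta_i)_i$ have densities
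\[
\frac{W(q^\eta x)}{2\pi W(\ell)}\Big(\frac\ell x\Big)^{5/2}\frac{e^{-\ell-x}}{\ell+x}
\qquad\text{and}\qquad
\frac{\Pi(\ell,x_1,x_2)}{\ell^{-3}W(\ell)}\prod_{j=1}^2\frac{W(q^{\eta_j}x_j)}{2x_j^2},
\]
where $\Pi(x_1,x_2,x_3)=(\pi^2A)^{-1}\prod_jx_j^{-1/2}e^{-x_j}$. The $x_i$ are distinct and infinite in number. Given the $x_i$, the signs are independent, with probabilities proportional to $W(q^{\pm1}x_i)$.
\item[(ii)] Almost surely $\limsup_nn^{-1}\max_{|u|=n}\ell_u\le\log\cosh2a$.
\item[(iii)] If $Q>\sqrt3$, no regularization is needed: the law of the first $n$ generations has density $\prod_{|u|=n}W(\ell_u)/W(\ell)$ with respect to $\P_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $t\varphi$ in place of $\varphi$, the numerator in \eqref{eq:laplace} is
\[
\int_1^\infty e^{-\ell y}(\rho-tD_\varphi)\,dy+\frac{t^2e^{-\ell}D_\varphi(1)^2}{2\rho'(1+)}+o(t^2),\qquad \rho'(1+)=\Gamma(\tfrac52)A .
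\]
This gives the two densities, and the second one rules out ties. If $\varphi$ increases to $\frac12$, then $D_\varphi\to\infty$ and \eqref{eq:laplace} tends to $0$, so there are infinitely many points. The law of the signs is read from the form of $D_\varphi$.

(ii) Let $m(\ell)=\ell^2/W(\ell)$. Dropping the factor $e^{-\ell-x}$ in (i) gives $\E_\ell^W\sum_im(\ell_i)\le\cosh(2a)\,m(\ell)$. Since $m(\ell)\ge ce^\ell$ for $\ell\ge1$, the claim follows from the Borel--Cantelli lemma.

(iii) By \eqref{eq:small}, $|W(\ell)-1|\le C\ell^\theta$ with $\theta=Q^2/2\in(\frac32,2)$, so Lemma~\ref{lem:levy} applies to $V$ itself. The difference $\psi-\psi_V$ is affine, and $\psi_V(y)-y^{3/2}\to0$ at infinity. The Laplace transform of $\rho$ is $\Gamma(\frac52)\ell^{-5/2}+o(1/\ell)$ as $\ell\to0$, so the affine function is zero. Comparing Lemma~\ref{lem:levy} with \eqref{eq:laplace} gives the case $n=1$. For $n>1$ recall that $\E_1\sum_i\ell_i^\theta<\infty$ \cite{CCM20}. The product over each generation therefore converges to a positive limit, and Kakutani's theorem gives the induction step.
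\end{proof}

\subsection{The disk with cosmological constant from the path integral}

\subsubsection{Normalization of the vertex operators}
At $\gamma=2$ and without cosmological constants, the path integral of \cite{HRV18} takes $\Phi_2=X+c$. Here $X$ is a free boundary field on the unit disk with mean zero on the circle, and $c$ is distributed according to $e^{-2c}dc$. The boundary length is $e^cY$, where $Y$ is the total mass of the critical chaos of $X$. We normalize it so that $1/Y$ is a standard exponential variable, which is possible by \cite[Section 1.1.1]{Rem20}.

A Wick-ordered insertion $e^{\theta\Phi_2(0)}$ contributes $e^{\theta c}$ and does not affect $X$ on the circle. The boundary length then has the distribution
\[
\E[(\ell/Y)^{\theta-2}]\,\frac{d\ell}\ell=\Gamma(\theta-1)\,\ell^\theta\cdot\ell^{-3}d\ell,\qquad\Re\theta>1,
\]
where $\ell^{-3}d\ell$ is the weight of a disk without insertion. Now express $e^{\alpha\Phi+\alpha'\Phi'}$ through \eqref{eq:rotation}, in a disk where $\Psi$ has boundary value $\pi h$ and the critical length is $q^{-h}\ell$. Relative to the disk without insertion, its one-point function is
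\begin{equation}\label{eq:U}
U_{\alpha,\alpha'}(\ell,h)=\Gamma(\theta-1)\,\ell^\theta\,e^{-2\pi\alpha'h/Q},\qquad\theta=\tfrac12(\alpha Q+\alpha'Q').
\end{equation}
From now on $r=1-\alpha/Q$ and $\alpha'=Q'-i(Q-\alpha)$. Then $\theta=2-r/\beta$ for $(\alpha,\alpha')$, and $\theta=2+r/\bb$ for $(2Q-\alpha,\alpha')$. In both cases the last factor in \eqref{eq:U} is $q^{-2h}e^{2\pi irh}$.

In Proposition~\ref{prop:props}(i), the factor $W(q^\eta x)/(2x^2)$ is the weight of filling a hole of length $x$. It consists of $x^{-3}W(q^\eta x)$ for the disk, $x$ for the rotation and $\frac12$ for the sign. What is left is the symmetric kernel $\Pi$, the weight of a pair of pants. We fill its three holes with marked disks and define
\begin{equation}\label{eq:A}
\mathcal A(\alpha_1,\alpha_2,\alpha_3)=\int_{\R_+^3}\Pi(x_1,x_2,x_3)\prod_{j=1}^3\Big(\sum_\pm e^{\mp2\pi\alpha_j'/Q}H_{\alpha_j}(q^{\pm1}x_j)\Big)\frac{dx_j}{2x_j^2}.
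\end{equation}

\subsubsection{Reflection coefficient and structure constant}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Here $0<r<\frac14$, so that $\Re(r/\beta)<\frac12$. By Proposition~\ref{prop:props}(i), the $n$th term of \eqref{eq:H} is $\ell^2\mathcal K^nB_0(\ell)$, where $B_0(\ell)=\Gamma(1-r/\beta)\ell^{-r/\beta}$ and
\[
\mathcal KB(\ell)=\frac1{2\pi}\sum_\pm e^{\pm2\pi ir}\int_0^\infty\sqrt{\frac\ell x}\,\frac{e^{-\ell-x}}{\ell+x}\,B(q^{\pm1}x)\,dx .
\]
In the variable $\log\ell$, the kernel of $\mathcal K$ is dominated by $e^{-\ell}$ times that of the walk. All the integrals therefore converge absolutely. For bounded $B$, recurrence gives
\begin{equation}\label{eq:kill}
|\mathcal K^nB(\ell)|\le\|B\|_\infty\,\E\exp\Big(-\sum_{j<n}\ell e^{\mathsf S_j}\Big)\longrightarrow0 .
\end{equation}
So it is enough to find a fixed point of $\mathcal K$ at bounded distance from $B_0$.

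Fix $s_0\in(\Re(r/\beta),\frac12)$ and let
\[
\hat f(s)=c\,\frac{\Gamma(\beta s-r)\,\Gamma(\bb s+r)}{N^s\,\Gamma(\frac12+s)},\qquad c=\beta N^{r/\beta}\,\frac{\Gamma(1-r/\beta)}{\Gamma(r/\beta)} .
\]
This function is holomorphic for $\Re s\ge s_0$. By \eqref{eq:stirling} it equals $f_0/s+O(s^{-2})$ there, with
\begin{equation}\label{eq:f0}
f_0=\sqrt{2\pi}\,\frac2\gamma\,N^{r/\beta}\,\bb^r\beta^{-r}\,\frac{\Gamma(1-r/\beta)}{\Gamma(r/\beta)} .
\end{equation}
It is thus the Laplace transform of a continuous function $f=O(e^{s_0t})$ on $[0,\infty)$, with $f(0)=f_0$. We extend $f$ by zero. By \eqref{eq:symbol},
\[
\big(1-\hat k_r(s)\big)\hat f(s)=-\frac{2\pi c\,N^{-s}\,\Gamma(\frac12-s)}{\Gamma(1+r-\beta s)\,\Gamma(1-r-\bb s)} .
\]
The right-hand side is holomorphic for $\Re s\le s_0$, and it is $O(1/s)$ there by \eqref{eq:stirling} applied to $-s$. The Paley--Wiener theorem shows that $f=k_r*f$ on $[0,\infty)$.

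Let $B(\ell)=\int_0^\infty G(\ell e^t)f(t)dt$. The first identity in \eqref{eq:GG} gives
\begin{equation}\label{eq:fB}
\frac1{2\pi}\sum_\pm e^{\pm2\pi ir}\int_0^\infty G(xe^t)B(q^{\pm1}x)\frac{dx}x=(k_r*f)(t)=f(t),\qquad t\ge0,
\end{equation}
and the second one then gives $\mathcal KB=B$.

The Mellin transform of $B$ is $cN^{-s}\Gamma(\beta s-r)\Gamma(\bb s+r)$. Its only poles in $\Re s\ge-Q^2/4$ are $r/\beta$ and $-r/\bb$. Hence, as $\ell\to0$,
\[
B(\ell)=B_0(\ell)+\frac c{\bb}\,\Gamma(-r/\bb)\,(N\ell)^{r/\bb}+O(\ell^{Q^2/4}).
\]
Both $B$ and $B_0$ tend to $0$ at infinity, so $B-B_0$ is bounded. By \eqref{eq:kill} the limit \eqref{eq:H} exists and $H_\alpha(\ell)=\ell^2B(\ell)$. The coefficient of $U_{2Q-\alpha,\alpha'}(\ell,0)=\Gamma(1+r/\bb)\ell^{2+r/\bb}$ is
\[
\frac{c\,N^{r/\bb}\,\Gamma(-r/\bb)}{\bb\,\Gamma(1+r/\bb)}=-N^{rQ^2}\,\frac{\Gamma(-r/\beta)\,\Gamma(-r/\bb)}{\Gamma(r/\beta)\,\Gamma(r/\bb)} .
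\]
This is $R(\alpha)$, because $r/\beta=\frac\gamma2(Q-\alpha)$ and $r/\bb=\frac2\gamma(Q-\alpha)$.

The integral \eqref{eq:A} factorizes. By \eqref{eq:fB} at $t=0$, each of its three factors is $\pi f_0$. With \eqref{eq:f0} and $r_*=r_1+r_2+r_3$ we obtain
\[
\mathcal A=2\pi^2Q\Big(\frac2\gamma\Big)^3N^{r_*/\beta}\,\bb^{r_*}\beta^{-r_*}\prod_{j=1}^3\frac{\Gamma(1-r_j/\beta)}{\Gamma(r_j/\beta)},
\]
which is meromorphic. The condition $\sum\alpha_j'=2Q'$ is equivalent to $\bar\alpha=2Q+\gamma$, and also to $r_*=\beta-\bb$. In that case $r_*/\beta=2-1/\beta$ and $N^2\bb^{r_*}\beta^{-r_*}=\beta\bb=Q^{-2}$. We conclude by comparing with \eqref{eq:dozz}.
\end{proof}

The same $\mu$ appears in the partition function. Indeed \eqref{eq:small} reads
\[
W=1-\pi\mu\,U_{\gamma,0}-\pi\bar\mu\,U_{4/\gamma,0}+o(\ell^{Q^2/2}),
\]
and by \eqref{eq:mu} the conjugate $\bar\mu$ is the dual cosmological constant of Liouville theory. To first order, the weight thus behaves like the real potential $\mu e^{\gamma\Phi}+\bar\mu e^{\bar\gamma\Phi}$.

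\section{A limiting procedure from random planar maps}\label{sec:maps}

We now prove Theorem~\ref{thm:maps}. We first construct the solutions, then study their partition functions, and finally identify the limiting law.

\subsection{A curve of positive solutions}

\subsubsection{An annulus and its Poisson kernel}
Let $\xi\in(0,1)$. In the closed upper half-plane together with $\infty$, with coordinate $z$, identify each $x\in[\xi,1]$ with $-qx$. The result is an annulus. One boundary circle contains $\infty$ and the other contains $0$. We uniformize it by $\{0\le\Im u\le T/2\}/\mathbb Z$, with $z=\infty$ at $u=0$.

The map $re^{i\theta}\mapsto re^{-a\theta/\pi}e^{i\theta}$ is quasiconformal from this annulus to the one with $q=1$, with dilatation independent of $\xi$. The interior of the latter is mapped by $z^2$ onto $\mathbb C\setminus([0,\xi^2]\cup[1,\infty))$, and nearby values of $\xi$ are related by radial power maps. Hence $T$ is continuous in $\xi$, tends to $\infty$ as $\xi\to0$, and tends to $0$ as $\xi\to1$. For each $T>0$ we choose a corresponding $\xi$.

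Let $p=e^{-\pi T}$ and
\[
\vartheta_1(u)=\sin\pi u\prod_{n\ge1}\big(1-2p^{2n}\cos2\pi u+p^{4n}\big),\qquad
\vartheta_4(u)=\prod_{n\ge1}\big(1-2p^{2n-1}\cos2\pi u+p^{4n-2}\big).
\]
Both are multiplied by $-p^{-1}e^{-2\pi iu}$ under $u\mapsto u+iT$.

The coordinate $z$ continues to a meromorphic function on the strip. It is real on both boundary lines and satisfies $z(u+1)=-qz(u)$. By reflection it has period $iT$. Modulo $1$ and $iT$, it has one simple pole, at $0$, and one simple zero, at some $u_0+iT/2$ with $u_0$ real. Its quotient by $e^{au}\vartheta_4(u-u_0)/\vartheta_1(u)$ is entire and has period $1$. Under $u\mapsto u+iT$ this quotient is multiplied by $e^{-i(aT+2\pi u_0)}$. It is therefore bounded, hence constant, and
\begin{equation}\label{eq:z}
z(u)=-Ke^{au}\,\frac{\vartheta_4(u-u_0)}{\vartheta_1(u)},\qquad 2\pi u_0=-aT\pmod{2\pi},\qquad K>0 .
\end{equation}
Define
\begin{equation}\label{eq:omega}
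\omega(u)=-u-\frac T{2\pi}\Big(\frac{\vartheta_4'}{\vartheta_4}(u-u_0)-\frac{\vartheta_4'}{\vartheta_4}(-u_0)\Big).
\end{equation}
This function has period $iT$, is real on both lines, and satisfies $\omega(u+1)=\omega(u)-1$. Its residue at $u_0+iT/2$ is $-T/2\pi$. So $-\Im\omega$ is a positive multiple of the Poisson kernel of the annulus at $z=0$. It is positive inside, and by Hopf's lemma $\omega'$ does not vanish on the boundary.

We now change $K$, which rescales the glued interval to some $I=[x_-,x_+]$. Viewing $\omega$ as a function of $z$ in the upper half-plane, we set
\[
\sigma(x)=-\frac x\pi\Im\omega(x+i0),\qquad x\in I,
\]
and we choose $K$ so that $\int\sigma=1$. The density $\sigma$ is positive inside $I$ and vanishes exactly like a square root at both ends. Finally we put
\begin{equation}\label{eq:defs}
b=\frac{1+q}q\lim_{z\to\infty}z\omega,\qquad g=\frac{\sqrt q}{(1+q)b},\qquad F_k=\int_I(b-x)^k\sigma(x)dx,\qquad\eps=\frac{x_-}b .
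\end{equation}
We have $b>0$ because $\omega'(0)<0$.

\subsubsection{The loop equations}

\begin{prop}[Positive solutions]\label{prop:curve}
For every $T>0$, the sequence $F$ is a positive solution of \eqref{eq:gasket} at $g$, with
\begin{equation}\label{eq:w}
w_j=\sum_\pm q^{\pm2}\int_I(b+q^{\pm1}x)^{-j}\sigma(x)\,dx .
\end{equation}
The functions $g$ and $F_k$ are real-analytic in $T$. For small $T$, $F_k$ is the generating function of finite maps.
\end{prop}

\begin{proof}
By reflection, $\omega$ extends to the sphere minus $I$ and $-qI$. It is bounded near these slits, vanishes at $\infty$, and has a simple pole at $0$. Moreover $\omega(x+i0)-\omega(-qx+i0)=1$ for $x\in I$. Let $\mathcal S(z)=z^{-1}\int\sigma(x)(z-x)^{-1}dx$. The function $\mathcal S(z)-\mathcal S(-z/q)$ has the same jumps as $\omega$ across both slits. Hence
\begin{equation}\label{eq:decomp}
\omega=\frac{qb}{(1+q)z}+\mathcal S(z)-\mathcal S(-z/q)
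=\frac{qb}{(1+q)z}+\sum_{n\ge0}\frac{1-(-q)^{n+2}}{z^{n+2}}\int x^n\sigma ,
\end{equation}
where the series converges for large $z$. Together with \eqref{eq:z} and \eqref{eq:omega}, this shows that $K$, $b$ and all the moments of $\sigma$ are analytic functions of $T$.

Insert \eqref{eq:decomp} in the relation $\omega(x+i0)-\omega(-qx+i0)=1$ and multiply by $x$. We get
\[
2\,\mathrm{p.v.}\!\int\frac{\sigma(x')dx'}{x-x'}-\sum_\pm q^{\pm2}\int\frac{\sigma(x')dx'}{x+q^{\pm1}x'}=x-b,\qquad x\in I .
\]
So the image $\nu$ of $\sigma$ under $X=b-x$ satisfies \eqref{eq:saddle} with
\[
\Omega(X)=\sum_\pm q^{\pm2}\int\frac{\sigma(x)dx}{b+q^{\pm1}x-X}.
\]
The Taylor coefficients of $\Omega$ are the positive numbers \eqref{eq:w}, and its radius of convergence exceeds $b$. Let $[S-d,S+d]$ be the support of $\nu$. We have $S+d<b$, and $S=\av\Omega>0$ by the first part of Lemma~\ref{lem:onecut}. The second part of that lemma gives $F_k=Z_k[w]$.

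The support of $\nu$ lies in $(-b,b)$, so we may sum the series in \eqref{eq:gasket} under the integral. By the choice of $g$,
\[
\sum_{j'\ge0}\binom{j+j'-1}{j'}g^{j+j'}q^{\eta(j'-j)/2}(b-x)^{j'}=(b+q^\eta x)^{-j}.
\]
Thus \eqref{eq:w} agrees with \eqref{eq:gasket}.

Now let $T\to0$. Then $\xi\to1$, that is $d/x_-\to0$. On the support of $\nu$ we have $0<\Omega\le C/x_-$, so \eqref{eq:system} gives $d\to2$. It follows that $x_-\to\infty$, $S\to0$ and $g\to0$. In particular $F_k\le3^k$ for small $T$.

Stop the construction of the random map after $n$ generations. Each outcome has probability equal to its weight times $\prod F_{j'}/F_k$, where the product is over its holes. If it has $t$ triangles, the holes have total length at most $t$, so this probability is at most $(Cg)^t/F_k$. There are at most $C^{k+t}$ such outcomes. A loop at depth $n$ requires $t\ge n$, so for small $g$ its probability tends to $0$ with $n$. The map is then finite almost surely, which means that $F_k$ is the total weight of finite maps.
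\end{proof}

\subsection{Asymptotics along the curve}

\subsubsection{The complex exponent}

\begin{prop}[Expansion of the fugacity]\label{prop:g}
As $T\to\infty$,
\begin{equation}\label{eq:g}
\frac{g(T)}{g_*}=1-\frac{2\pi}a\,Te^{-\pi T}\big(a\cos aT+\pi\sin aT\big)+O(e^{-\pi T}),
\end{equation}
and this expansion may be differentiated. Moreover $b$, $d$, $x_+$ and $\eps e^{2\pi T/Q^2}$ have positive finite limits.
\end{prop}

\begin{proof}
Write $\omega=c_1/z+c_2/z^2+\cdots$ at infinity. The number $\Lambda=-c_2/c_1^2$ does not change when $z$ is rescaled. By \eqref{eq:decomp} and \eqref{eq:defs}, $g=g_*\sqrt{\Lambda/a}$.

Near $u=0$, \eqref{eq:z} shows that $1/z$ is proportional to $s=-u+a'u^2+O(u^3)$, where $a'=a+O(p)$. Thus $-u=s-a's^2+O(s^3)$. By \eqref{eq:omega},
\[
\omega=-u-2Tp\big(\sin(2\pi u+aT)-\sin aT\big)+O(Tp^2).
\]
Up to $O(Tp^2)$, the Taylor polynomial of order two of $\omega$ in $s$ is therefore
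\[
(1+4\pi Tp\cos aT)(s-a's^2)+4\pi^2Tp\sin(aT)\,s^2 .
\]
This gives $\Lambda=a-4\pi Tp\,(a\cos aT+\pi\sin aT)+O(p)$, which is \eqref{eq:g}. The expansion may be differentiated because $\Lambda$ is a convergent power series in $pe^{\pm iaT}$ and $Tpe^{\pm iaT}$.

Let $\varsigma=pe^{-2\pi i(u-u_0)}$. The product formulas give, uniformly on the closed strip,
\begin{equation}\label{eq:unif}
z=K'e^{(a+i\pi)u}\,\frac{1-\varsigma}{1-e^{2\pi iu}}\,\big(1+O(p)\big),\qquad
-\frac2T\,\omega=\frac{2u}T+\frac{2i\varsigma}{1-\varsigma}+O(p).
\end{equation}
Here $K'$ does not depend on $u$, and the error terms may be differentiated in $u$.

The interval $I$ lifts to a curve along which $z>0$. It joins a point $u_1\in(-1,0)$, where $z=x_+$, to a point $u_2$ of the upper line, where $z=x_-$. Both are critical points of $z$. Since $a+i\pi=2\pi i\beta$, \eqref{eq:unif} shows that $u_1$ converges to the solution of $\pi\cot\pi u=a$ and that $\varsigma(u_2)\to-\beta/\bb$. In particular $x_+/b$ has a positive limit.

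Both $1-\varsigma$ and $1-e^{2\pi iu}$ have non-negative real part on the strip. Following $\log z$ along the curve thus gives
\begin{equation}\label{eq:logratio}
\log(x_+/x_-)=(a+i\pi)(u_1-u_2)+L_T,
\end{equation}
where $L_T$ converges. Divide by $a+i\pi$ and take imaginary parts. Since $a^2+\pi^2=4\pi^2/Q^2$, we find that $\log(x_+/x_-)-2\pi T/Q^2$ converges. The remaining claims follow.
\end{proof}

This proves Theorem~\ref{thm:maps}(i). Indeed $\eps^{\gamma Q/2}$ is asymptotic to a non-zero multiple of $e^{-(\pi+ia)T}$, and $a\cos aT+\pi\sin aT=\Re[(a+i\pi)e^{-iaT}]$. Differentiating \eqref{eq:g} shows that $g'$ is a positive multiple of $Te^{-\pi T}(\sin aT+O(1/T))$. The large critical points are therefore simple and located at $T_n=n\pi/a+O(1/n)$. At these points $g(T_n)-g_*\sim(-1)^{n+1}2\pi g_*T_ne^{-\pi T_n}$.

\subsubsection{Convergence of the partition function}

\begin{prop}[Limiting partition function]\label{prop:F}
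Let $T\to\infty$ with $k\eps\to\ell$ and $j\eps\to x$, where $\ell,x\in(0,\infty)$. Denote by $w_j^\pm$ the two terms of \eqref{eq:w}. Then
\[
\frac{2\pi}Tk^2b^{-k-2}F_k\to W(\ell),\qquad\frac{2\pi}Tj^2b^{j-2}w_j^\pm\to W(q^{\pm1}x).
\]
Moreover the second quantity is at most $C/(j\eps)$ for all $j$.
\end{prop}

\begin{proof}
Let $P_T(y)=-\frac2T\Im\omega(x_-y+i0)$ for $1\le y\le x_+/x_-$, and $P_T=0$ elsewhere. For $s>0$, an integration by parts gives
\[
\int y^{-s}P_T(y)\frac{dy}y=-\frac2{sT}\Im\int_{u_2}^{u_1}\Big(\frac z{x_-}\Big)^{-s}\omega'(u)\,du .
\]
The integrand is holomorphic in the open strip, so we may integrate along the straight segment. By \eqref{eq:logratio}, its direction converges to that of $1/(a+i\pi)$. It is thus transverse to the boundary and stays at a positive distance from the zeros and poles of $z$. Along it, $z/x_-$ has bounded argument and grows exponentially with the distance to $u_2$. Dominated convergence applies.

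Put $t=-\varsigma/(1-\varsigma)$. By \eqref{eq:unif}, $-\frac2Td\omega$ converges to $-2i\,dt$ and $z/x_-$ converges to $Nt^{-\beta}(1-t)^{-\bb}$. The limiting path spirals from $t=\beta$ to $t=0$ in the half-plane $\Re t\le\frac12$, and $t^\beta$ tends to $0$ along it. Hence
\begin{equation}\label{eq:beta}
\int y^{-s}P_T(y)\frac{dy}y\longrightarrow\frac2{sN^s}\Re\int_0^\beta t^{\beta s}(1-t)^{\bb s}dt
=\frac{\Gamma(1+\beta s)\Gamma(1+\bb s)}{sN^s\,\Gamma(2+s)} .
\end{equation}
We replaced the spiral by a segment, which is allowed because the integrand has a primitive of the form $t^{1+\beta s}$ times a function holomorphic in $\Re t<1$. The equality holds because the conjugate of the integral from $0$ to $\beta$ is the integral from $\beta$ to $1$.

By the continuity theorem, $P_T(y)dy/y$ converges to a measure $P$ on $[1,\infty)$, against all continuous functions that are $O(1/y)$. Comparing \eqref{eq:beta} with \eqref{eq:mellin} gives $W(\ell)=\int(\ell y)^2e^{-\ell y}P(dy)$. On the other hand, by \eqref{eq:defs} and \eqref{eq:w}, the two quantities in the statement are
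\[
\int(k\eps y)^2(1-\eps y)^kP_T(y)\frac{dy}y\qquad\text{and}\qquad
\int(q^{\pm1}j\eps y)^2(1+q^{\pm1}\eps y)^{-j}P_T(y)\frac{dy}y .
\]
By \eqref{eq:w}, each $w_j$ stays bounded away from $0$ as $T\to\infty$. Since $S=\av\Omega\ge w_1$, we have $\eps y\le x_+/b\le2-2S/b\le2-c$ on the support of $P_T$. There, $|1-\eps y|$ and $(1+q^{\pm1}\eps y)^{-1}$ are at most $e^{-c'\eps y}$. The two integrands are thus bounded by $C/(k\eps y)$ and $C/(j\eps y)$, and they converge locally uniformly. This concludes the proof.
\end{proof}

\subsection{Equivalence between the discrete and continuous definitions}

Proposition~\ref{prop:F} contains Theorem~\ref{thm:maps}(ii). To obtain (iii) we show that the Laplace functional of the first generation converges to \eqref{eq:laplace}. The vertex weight $v$ in \eqref{eq:pointed} plays the role of the variable $u$ in the proof of Lemma~\ref{lem:levy}.

\begin{proof}[Proof of Theorem~\ref{thm:maps}(iii)]
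Let $\varphi$ be a test function that does not depend on the sign, and set $\tilde w_j=w_j(1-\varphi(\eps j))$. The Laplace functional of the rescaled outer lengths of the outermost loops is $Z_k[\tilde w]/Z_k[w]$.

Call an interval \emph{admissible} if its midpoint lies in $[w_1,S]$ and its half-length is at most $d$. For large $T$, the smallest solutions of \eqref{eq:system} for $w$ or $\tilde w$ and $v\le1$ give admissible intervals. By monotonicity, \eqref{eq:stable} holds on every admissible interval, and so does the bound $0\le\av{X^n}\le Cb^nn^{-1/2}$.

If an admissible interval has right end $b(1-\eps y)$, then $y\ge1$ and its half-length is $d+O(\eps y)$. Laplace's method gives
\begin{equation}\label{eq:arcsine}
\av{X^n}=b^n\sqrt{\frac b{2\pi nd}}\;e^{-n\eps y}\,(1+o(1)),
\end{equation}
locally uniformly in $y\ge1$ and $n\eps>0$. The bound above and \eqref{eq:arcsine} also hold for $\frac12\av{(1+\cos\phi)X^n}$. We set
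\[
\varpi=\frac{T(\eps b)^{3/2}\sqrt d}{\sqrt{2\pi}\,\Gamma(5/2)},
\]
which tends to $0$.

\emph{Step 1: the unperturbed weights.} Let $b(1-\eps y_T(s))$ be the right end of the interval for $w$ at $v=1-\varpi s$. The function $y_T$ is continuous and increasing, with $y_T(0)=1$. Let $J_k(s)=b^{-k}\sqrt{2\pi kd/b}\,\av{X^k}_{1-\varpi s}$. By \eqref{eq:pointed} and Proposition~\ref{prop:F},
\begin{equation}\label{eq:J}
\int_0^{1/\varpi}J_k(s)\,ds\longrightarrow\Gamma(\tfrac52)\,\ell^{-3/2}W(\ell)=\int_0^\infty e^{-\ell\rho^{-1}(s)}ds .
\end{equation}
Let $y_\infty$ be a subsequential limit of $y_T$, with values in $[1,\infty]$. By \eqref{eq:arcsine} and Fatou's lemma, $e^{-\ell y_\infty}$ is integrable, so $y_\infty(s)\to\infty$ as $s\to\infty$. If $k'$ is an even integer closest to $k/2$, then $J_k(s)\le Ce^{-\ell y_T(s)/3}J_{k'}(s)$. Together with \eqref{eq:J} for $k'$, this shows that the set where $y_T>M$ contributes at most $Ce^{-\ell M/3}$ to the integral.

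We may therefore pass to the limit and obtain $\int e^{-\ell y_\infty}ds=\int e^{-\ell\rho^{-1}}ds$ for every $\ell>0$. Hence $y_T\to\rho^{-1}$, and the tails of the integrals in \eqref{eq:J} are uniformly small.

\emph{Step 2: the perturbed weights.} Fix $\tilde s>0$. Let $X_+=b(1-\eps\tilde y)$ be the right end of the interval for $\tilde w$ at $\tilde v=1-\varpi\tilde s$. Suppose first that $\tilde y$ stays bounded. By Step 1 there is $v=1-\varpi s$ such that the interval for $w$ at $v$ has the same right end, and $s=\rho(\tilde y)+o(1)$.

Keep $X_+$ fixed and consider the following functions of the left end $X_-$:
\[
\mathsf A=\av{X-\Omega(X)},\qquad\mathsf B=\tfrac12\av{(X-X_-)(X-\Omega(X))}.
\]
The system \eqref{eq:system} reads $\mathsf A=0$, $\mathsf B=v$. Differentiating, and integrating by parts in $\phi$ for the second formula, we find
\[
\partial\mathsf A=\tfrac12\big(1-\av{\Omega'(1-\cos\phi)}\big),\qquad\partial\mathsf B=-\tfrac14\mathsf A .
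\]
All the intervals between our two solutions are admissible and have half-length $d+O(\eps)$. On them, \eqref{eq:stable} gives $\partial\mathsf A\ge\av{\Omega'\cos\phi}\ge w_3d/2$, which is bounded away from $0$.

Let $\Delta(X)=\sum_j(w_j-\tilde w_j)X^{j-1}$. On the interval for $\tilde w$ we have $\mathsf A=-\av\Delta$ and $\mathsf B=\tilde v-\frac12\av{(X-X_-)\Delta}$. By Proposition~\ref{prop:F} and \eqref{eq:arcsine}, the sums over $j$ are dominated Riemann sums, and
\[
\av\Delta=O(\varpi),\qquad\tfrac12\av{(X-X_-)\Delta}=\varpi\big(D_\varphi(\tilde y)+o(1)\big).
\]
The two left ends thus differ by $O(\varpi)$, and the two values of $\mathsf B$ differ by $O(\varpi^2)$. This means that
\begin{equation}\label{eq:string}
\tilde s=\rho(\tilde y)-D_\varphi(\tilde y)+o(1).
\end{equation}

To see that $\tilde y$ does stay bounded, replace $\varphi$ by $t\varphi$ with $t\in[0,1]$. The right end is continuous in $t$, and \eqref{eq:string} is uniform in $t$. If $\tilde y$ exceeded a large constant $M$ at $t=1$, it would equal $M$ for some $t$. Then $\tilde s\ge\rho(M)-D_\varphi(1)+o(1)$, which is false for large $M$.

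Hence $\tilde y\to(\rho-D_\varphi)^{-1}(\tilde s)$. The integrand of \eqref{eq:pointed} for $\tilde w$ is at most the one for $w$, so the tails are controlled by Step 1. We conclude that
\[
\frac{Z_k[\tilde w]}{Z_k[w]}\longrightarrow\frac{\int_0^\infty e^{-\ell(\rho-D_\varphi)^{-1}(s)}ds}{\int_0^\infty e^{-\ell\rho^{-1}(s)}ds},
\]
which is \eqref{eq:laplace} after a change of variables and an integration by parts.

\emph{Step 3: signs, inner lengths and further generations.} Consider a face of degree $j$ with $\eps j\to x$. Its ring has sign $\pm1$ with probability $w_j^\pm/w_j$. By Proposition~\ref{prop:F}, this converges to the probability given in Proposition~\ref{prop:props}(i).

Since $F_{j'}\le b^{j'}$, the term $(\eta,j')$ of \eqref{eq:gasket} is at most $q^{2\eta}b^{-j}$ times the probability that a sum of $j$ independent geometric variables of mean $q^\eta$ equals $j'$. On the other hand $w_j^\eta\ge cb^{-j}j^{-2}$. By Chernoff's bound, the inner length satisfies $j'/j\to q^\eta$ in probability.

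The first generation therefore converges to that of $\P^W_\ell$ whenever $k\eps\to\ell$. The limit has infinitely many points and no ties, so the ranked sequences converge as well. Both processes are branching processes, and the theorem follows by induction on the number of generations.
\end{proof}

\end{document}
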